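\documentclass[12pt,reqno]{amsart}
\usepackage[vmargin=1in,hmargin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\SSS}{\mathcal S}
\newcommand{\DD}{\mathcal D}
\newcommand{\WW}{\mathcal W}
\newcommand{\MM}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Almost diagonalisation and spectral invariance]{Almost diagonalisation and spectral invariance for arbitrary H\"ormander metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

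\begin{abstract}
For every H\"ormander metric $g$ we construct a frame of time-frequency shifts of metaplectic images of one window such that the classes $S(M,g)$ are characterised by the size of the matrix entries of the Weyl operators. This solves a problem of Pilipovi\'c and Prangoski. We also remove the cut-off and the rescaling of the symbol from their continuous characterisation. The tools developed for this show that $S(1,g)$ is spectrally invariant for every $g$. Geodesic temperance is not assumed, and we show that it can fail.
\end{abstract}
\maketitle

\section{Introduction}

The regularity of a symbol can often be read from the action of its operator on time-frequency shifts $\pi(X)\chi$. This goes back to Sj\"ostrand \cite{Sj} and Gr\"ochenig \cite{Gr2}. Gr\"ochenig and Rzeszotnik \cite[Theorem 6.2]{GR} proved the following. If $\chi\in\SSS(\RR^n)$ generates a tight Gabor frame on a lattice $\Lambda$, then $a\in S^0_{0,0}$ is equivalent to
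\[
|(a^w\pi(X)\chi,\pi(Y)\chi)|\leq C_N\langle X-Y\rangle^{-N},\quad N\in\NN,
\]
and it makes no difference whether $X,Y$ run over $\RR^{2n}$ or only over $\Lambda$. See \cite{BC,PTT} for variants.

Pilipovi\'c and Prangoski \cite{PP} extended the continuous statement to the Weyl-H\"ormander classes $S(M,g)$. For symplectic $g$, their condition concerns $a^w$ itself. For the other metrics, including those of the classical, Shubin and SG calculi, the symbol is first multiplied by a cut-off and then composed with a linear map which is not symplectic. The operator being tested therefore changes from point to point. They left the discrete characterisation as an open problem.

Our main result, Theorem \ref{main}, gives both characterisations for every H\"ormander metric and every admissible weight.
\begin{itemize}
\item[$(a)$] The continuous condition involves only $a^w$, tested on time-frequency shifts of two metaplectic images of one window. The window is any non-zero test function with small support.
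\item[$(b)$] There is one frame for $L^2(\RR^n)$, independent of $M$ and consisting of unweighted shifts of metaplectic images of that window, such that $S(M,g)$ is characterised by bounds for the moduli of matrix entries of $a^w$.
\item[$(c)$] When $g$ is symplectic, \emph{every} frame of wave packets adapted to $g$ characterises $S(M,g)$ by off-diagonal decay (Theorem \ref{frames}).
\end{itemize}
For non-symplectic $g$, part of the frame in $(b)$ is selected by a probabilistic argument. We do not claim that this frame is explicit or tight, and the criterion prescribes only the entries that it lists.

The proof of $(c)$ needs a Wiener lemma, and this leads to our second result: if $a\in S(1,g)$ and $a^w$ is invertible on $L^2(\RR^n)$, then the inverse has its symbol in $S(1,g)$ (Theorem \ref{spectral}). Beals \cite{Be} proved this for the Beals-Fefferman classes. To our knowledge, all results for general metrics require an additional hypothesis such as geodesic temperance; see Bony and Chemin \cite{BCh}, Bony \cite{Bo} and \cite[Theorem 2.6.27]{Le}. The unrestricted question is recorded as open in \cite[Section 6]{BSS}. We also construct a H\"ormander metric which is not geodesically temperate, so our theorem cannot be reduced to the case of geodesically temperate metrics.

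There are three ideas. First, a wave packet squeezed as far as $g$ allows detects the $g$-regularity of the symbol in half of the directions, so two complementary squeezings are enough. Second, a power larger than $1$ of the natural logarithmic distance on the phase space still satisfies the triangle inequality along chains, up to a fixed factor. This replaces geodesic temperance. Third, the squeezed packets can be thinned out to a Bessel sequence without losing information. We also use older techniques. Wave packets of variable shape appear in Unterberger \cite{Un} and, for particular symplectic metrics on cotangent bundles, in the work of Faure and Tsujii (see \cite{Fa}). The localisation of symbols follows Bony and Lerner \cite{BL}. The passage from a Wiener lemma \cite{Ja} to localised dual frames follows \cite{FG}; see also \cite{GV}.

Section \ref{prelim} fixes the notation. Sections \ref{wiener} and \ref{packets} treat the Wiener lemma and frames of wave packets. The main theorem and spectral invariance are proved in Section \ref{diag}. The two appendices contain a selection lemma and the example.

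Here is what $(a)$ says for $S^m_{\rho,\delta}$, $0\leq\delta\leq\rho\leq1$, $\delta<1$. Let $\eps>0$ be small, let $0\neq\chi\in\DD([-\eps,\eps]^n)$ and let $\check\chi$ be its inverse Fourier transform. Put $\delta_1=\delta$, $\delta_2=\rho$ and
\[
\chi^1_\xi(t)=\langle\xi\rangle^{n\delta/2}\chi(\langle\xi\rangle^{\delta}t),\qquad \chi^2_\xi(t)=\langle\xi\rangle^{n\rho/2}\check\chi(\langle\xi\rangle^{\rho}t).
\]
A tempered distribution $a$ lies in $S^m_{\rho,\delta}$ if and only if, for $j=1,2$ and every $N$,
\begin{equation}\label{show}
|(a^w\pi(y,\eta)\chi^j_\xi,\pi(y',\eta')\chi^j_\xi)|\leq C_N\langle\xi\rangle^m\big(1+\langle\xi\rangle^{\delta_j}|y-y'|+\langle\xi\rangle^{-\delta_j}|\eta-\eta'|\big)^{-N}
\end{equation}
whenever $|(\eta+\eta')/2-\xi|_\infty\leq3\eps\langle\xi\rangle^\rho$. For $S^m_{1,0}$ this is one condition on the Gabor scale and one on the wavelet scale.

\section{Preliminaries}\label{prelim}

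Let $W=\RR^{2n}$, with symplectic form $[(x,\xi),(y,\eta)]=\xi\cdot y-\eta\cdot x$, and let $\langle T\rangle=(1+|T|^2)^{1/2}$. The $L^2$ product $(\cdot,\cdot)$ is linear in its first argument and is extended to $\SSS'\times\SSS$. We set $\pi(x,\xi)f(t)=e^{2\pi\ii\xi\cdot t}f(t-x)$ and
\[
\WW(f,f')(t,\tau)=\int e^{-2\pi\ii\tau\cdot s}f(t+s/2)\overline{f'(t-s/2)}\,ds,\qquad \WW f=\WW(f,f).
\]
The Weyl operator of $a\in\SSS'(W)$ is defined by $(a^wf,f')=\langle a,\WW(f,f')\rangle$. The operator $u\mapsto(u,f')f$ has symbol $\WW(f,f')$, and Moyal's identity gives $|(f,f')|^2=\int\WW f\,\WW f'$. A change of variables shows that, with $P=(Y+Y')/2$ and $D=Y-Y'$,
\begin{equation}\label{entry}
|(a^w\pi(Y)f,\pi(Y')f')|=|\langle a(P+\cdot),e^{2\pi\ii[D,\cdot]}\WW(f,f')\rangle|.
\end{equation}

Let $\kappa(T)=X+ST$ with $S$ symplectic, and let $\Phi$ be a metaplectic operator over $S$. We call $\Omega=\pi(X)\Phi$ a \emph{quantisation} of $\kappa$. It is unitary and
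\[
\Omega^*a^w\Omega=(a\circ\kappa)^w,\qquad\WW(\Omega f,\Omega f')=\WW(f,f')\circ\kappa^{-1}.
\]
Also, $\Omega\pi(Y)$ equals $\pi(\kappa Y)\Phi$ up to a unimodular constant. Let $\|f\|_m$ be the maximum of $\|\ell_1^w\cdots\ell_k^wf\|_{L^2}$ over $k\leq m$ and coordinate functions $\ell_i$ on $W$. These norms define the topology of $\SSS(\RR^n)$, and
\begin{equation}\label{growth}
\|\Omega f\|_m\leq C_m(1+|X|+\|S\|)^m\|f\|_m.
\end{equation}

For $0\neq\chi\in\SSS(\RR^n)$, the family $(\pi(\lambda)\chi)_{\lambda\in\ZZ^{2n}}$ is a Bessel sequence. Moreover, there are a lattice $\Lambda$ and $\gamma\in\SSS(\RR^n)$ such that
\begin{equation}\label{gabor}
f=\sum_{\lambda\in\Lambda}(f,\pi(\lambda)\chi)\pi(\lambda)\gamma\quad\text{in }\SSS(\RR^n),\qquad f\in\SSS(\RR^n);
\end{equation}
see \cite[Chapters 6 and 13]{Gr1}.

Let $X\mapsto g_X$ be a measurable field of positive definite quadratic forms on $W$. Put $g_X^\sigma(T)=\sup_{T'\neq0}[T,T']^2/g_X(T')$ and $U_{X,r}=\{Y\,|\,g_X(X-Y)\leq r^2\}$. We call $g$ a \emph{H\"ormander metric} if $g\leq g^\sigma$ and, for some $C,N$ and $r_0\in(0,1]$,
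\[
(g_X/g_Y)^{\pm1}\leq C\ \ (Y\in U_{X,r_0}),\qquad (g_X/g_Y)^{\pm1}\leq C(1+g^\sigma_X(X-Y))^N\ \ (X,Y\in W).
\]
It is \emph{symplectic} if $g=g^\sigma$. A weight $M>0$ is \emph{$g$-admissible} if $M(X)/M(Y)$ obeys bounds of the same two types. The same $r_0$ works for all $M$, since a segment in $U_{X,r_0}$ can be cut into boundedly many short pieces. The class $S(M,g)$ consists of the smooth $a$ with
\[
|\partial_{T_1}\cdots\partial_{T_k}a(X)|\leq C_kM(X)\prod_{l=1}^kg_X(T_l)^{1/2},\quad k\in\NN.
\]
We use these facts from \cite[Sections 18.5 and 18.6]{Ho}. The operators $a^w$, $a\in S(M,g)$, preserve $\SSS(\RR^n)$, and they are bounded on $L^2$ if $M=1$. Composition defines a continuous map $\#:S(M_1,g)\times S(M_2,g)\to S(M_1M_2,g)$, with bounds depending only on $n$ and the constants of $g,M_1,M_2$.

A countable family $(X_i)$, with repetitions allowed, is \emph{$g$-sparse} if the balls $U_{X_i,r}$ have bounded overlap for some $r>0$. For every small $r$ there are a $g$-sparse set $\Gamma$ and a partition of unity $(\theta_X)_{X\in\Gamma}$, bounded in $S(1,g)$, with $\theta_X$ supported in $U_{X,r}$ \cite[Lemma 18.4.4]{Ho}.

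\subsection{Some facts about H\"ormander metrics}

By Williamson's theorem, for each $X$ there are a symplectic map $S_X$ and numbers $0<h_1\leq\dots\leq h_n\leq1$, depending on $X$, such that
\[
g_X(S_X(x,\xi))=\sum_ih_i(x_i^2+\xi_i^2),\qquad g^\sigma_X(S_X(x,\xi))=\sum_ih_i^{-1}(x_i^2+\xi_i^2).
\]
The form $q_X=|S_X^{-1}\cdot|^2$, often denoted $g_X^\natural$, is the geometric mean of $g_X$ and $g_X^\sigma$. Set
\[
\omega_X(Y)=1+\inf_{Z\in U_{X,r_0}}g_X^\sigma(Y-Z)^{1/2},\qquad\Delta(X,Y)=\inf_{Z\in W}\omega_X(Z)\omega_Y(Z).
\]
Then $\Delta$ is symmetric and $\Delta(X,Y)\leq\omega_X(Y)$. The next lemma is essentially known (cf. \cite{BL} and \cite[Section 2.2]{Le}).

\begin{lemma}\label{metric}
Let $M$ be $g$-admissible. There are $C$ and $N\in\NN$ such that the following hold.
\begin{itemize}
\item[$(i)$] Each of $(g_X/g_Y)^{\pm1}$, $(q_X/q_Y)^{\pm1}$, $(h_1(X)/h_1(Y))^{\pm1}$, $(M(X)/M(Y))^{\pm1}$ and $g_X(X-Y)$ is at most $C\Delta(X,Y)^N$.
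\item[$(ii)$] $\omega_X(Y)\leq C(1+q_X(X-Y))$. Hence $q$ is a symplectic H\"ormander metric, $M$ is $q$-admissible and $S(M,g)\subseteq S(M,q)$.
\item[$(iii)$] If $(X_i)$ is $g$-sparse, then $\#\{i\,|\,\Delta(Y,X_i)\leq t\}\leq C't^N$ for all $Y\in W$, $t\geq1$, with $C'$ depending on the family.
\end{itemize}
\end{lemma}

\begin{proof}
Apply slow variation between $X$ and a point of $U_{X,r_0}$, and temperance between that point and $Z$. This bounds $(g_X/g_Z)^{\pm1}$ and $(M(X)/M(Z))^{\pm1}$ by $C\omega_X(Z)^N$. Also $g_X(X-Z)^{1/2}\leq\omega_X(Z)$. Combining these bounds with those for $Y$ gives $(i)$ for $g$, $M$ and $g_X(X-Y)$. The bounds pass to $g^\sigma$, to $h_1^2=\min g/g^\sigma$, and to $q$ by the monotonicity and homogeneity of the geometric mean \cite[Chapter 4]{Bh}.

For $(ii)$, split $S_X^{-1}(Y-X)$ into its components $Z_i$ in the planes $(x_i,\xi_i)$. Those with $h_i|Z_i|^2\leq r_0^2/n$ together lead from $X$ to a point of $U_{X,r_0}$. The others satisfy $h_i^{-1}|Z_i|^2\leq nr_0^{-2}|Z_i|^4$. This proves the inequality, and the rest follows from $(i)$ and $g\leq q$.

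By $(i)$, the points counted in $(iii)$ lie in a $g_Y$-ball of radius $Ct^N$ and satisfy $g_{X_i}\leq Ct^Ng_Y$. Cover this ball by polynomially many $g_Y$-balls of radius $ct^{-N}$, with $c$ small. If one of them contains $X_i$, then its centre lies in $U_{X_i,r}$. So each contains boundedly many $X_i$, and $(iii)$ follows after increasing $N$.
\end{proof}

\section{A Wiener lemma without geodesic temperance}\label{wiener}

In this section and the next, $q$ is any symplectic H\"ormander metric. We write $q_X=|S_X^{-1}\cdot|^2$ with $S_X$ symplectic, and $\kappa_X(T)=X+S_XT$.

\subsection{The logarithmic distance}

For positive definite forms $G,G'$ on $W\times\RR$, put $\dist(G,G')=(\sum_i\log^2\mu_i)^{1/2}$, where the $\mu_i$ are the eigenvalues of $G'$ relative to $G$. This is a distance. If $G^m$ is the geometric mean of $G$ and $G'$, then for every $G''$
\begin{equation}\label{npc}
\dist(G^m,G'')^2\leq\tfrac12\dist(G,G'')^2+\tfrac12\dist(G',G'')^2-\tfrac14\dist(G,G')^2;
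\end{equation}
this is the semi-parallelogram law \cite[Section 6.1]{Bh}. Define
\[
G_X(T,t)=q_X(T-tX)+t^2,\qquad d(X,Y)=\dist(G_X,G_Y).
\]
Evaluating $G_X\leq e^{d(X,Y)}G_Y$ at $(T,0)$ and at $(Y,1)$ gives the first two inequalities in
\begin{equation}\label{dcomp}
q_X\leq e^{d(X,Y)}q_Y,\qquad 1+q_X(X-Y)\leq e^{d(X,Y)}\leq C(1+q_X(X-Y))^N.
\end{equation}
For the last one, use $T-tX=(T-tY)+t(Y-X)$ and temperance to bound $(G_X/G_Y)^{\pm1}$ by a power of $1+q_X(X-Y)$.

\begin{proposition}\label{snow}
There are $K\geq1$ and $p>1$ such that $\varrho=d+K$ satisfies
\begin{equation}\label{chain}
\varrho(X_0,X_k)\leq4\Big(\sum_{l=1}^k\varrho(X_{l-1},X_l)^p\Big)^{1/p},\quad k\geq1,\ X_0,\dots,X_k\in W.
\end{equation}
\end{proposition}

\begin{proof}
Let $X,Y,Z\in W$, let $G$ be the geometric mean of $G_X$ and $G_Y$, and put $\mu=\dist(G,G_Z)$. Since $G_Z(Z,1)=1$, we have $G(Z,1)\leq e^\mu$. Expand $(Z,1)$ in a basis which is orthogonal for both $G_X$ and $G_Y$, and hence for $G$. One of the $2n+1$ components has the form $v=t(Z',1)$ with $t\geq1/(2n+1)$. For this vector, $G_X(v)G_Y(v)=G(v)^2\leq e^{2\mu}$. Therefore
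\[
(1+q_X(X-Z'))(1+q_Y(Y-Z'))\leq(2n+1)^4e^{2\mu}.
\]
By \eqref{dcomp}, $d(X,Y)\leq d(X,Z')+d(Y,Z')\leq C_1(1+\mu)$ with a fixed $C_1\geq1$. Thus $\mu^2\geq d(X,Y)^2/(2C_1^2)-1$. Inserting this in \eqref{npc}, we get
\[
d(X,Y)\leq\beta\big(1+\max\{d(X,Z),d(Z,Y)\}\big),\qquad\beta=\Big(\frac14+\frac1{2C_1^2}\Big)^{-1/2}\in(1,2).
\]
With $K=\beta/(\beta-1)$ and $p=\log2/\log\beta>1$, this reads
\begin{equation}\label{two}
\varrho(X,Y)^p\leq2\max\{\varrho(X,Z)^p,\varrho(Z,Y)^p\}.
\end{equation}

The rest is a form of Frink's chain lemma \cite{Fr}. Let $\Sigma$ be the sum in \eqref{chain}. Divide $[0,1)$ into consecutive intervals of lengths $\varrho(X_{l-1},X_l)^p/\Sigma$. In the $l$-th one choose a dyadic interval $J_l$ of at least a quarter of its length. If a dyadic interval $J$ contains exactly $J_{a+1},\dots,J_b$, $a<b$, then $\varrho(X_a,X_b)^p\leq4\Sigma|J|$. This is clear if $J$ is one of the $J_l$. Otherwise it follows from the statement for the two halves of $J$ and \eqref{two}. Now take $J=[0,1)$.
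\end{proof}

\subsection{Matrices with rapid decay}

Let $(X_i)$ be $q$-sparse. By Lemma \ref{metric}, applied to $q$, and \eqref{dcomp}, there is $s_0$ with
\begin{equation}\label{sum}
\sup_{Y\in W}\sum_ie^{-s_0\varrho(Y,X_i)}<\infty.
\end{equation}
Write $\varrho_{ij}=\varrho(X_i,X_j)$ and $|A|_s=\sup_{i,j}|A_{ij}|e^{s\varrho_{ij}}$. Let $\mathcal A$ be the set of matrices with $|A|_s<\infty$ for all $s\geq0$. It is a unital algebra, since $|AB|_s\leq C|A|_{s+s_0}|B|_s$.

\begin{lemma}\label{powers}
Let $A,B\in\mathcal A$ satisfy $|A^kB|_0\leq C\theta^k$, $k\in\NN$, with $\theta<1$. Then $\sum_{k\geq0}(k+1)A^kB$ converges in every norm $|\cdot|_s$.
\end{lemma}

\begin{proof}
Let $K_0=\sup_i\sum_j|A_{ij}|$ and fix $s$. For $R>0$, put $\widetilde A_{ij}=|A_{ij}|$ if $\varrho_{ij}\leq R$, and $\widetilde A_{ij}=|A_{ij}|e^{4s\varrho_{ij}}$ otherwise. By \eqref{sum}, we can choose $R=R(s)$ so that the row sums of $\widetilde A$ are at most $K_0+1$. For a chain of $k$ steps with $\varrho$-lengths $\varrho_1,\dots,\varrho_k$, the right side of \eqref{chain} is at most $4Rk^{1/p}+4\sum_{\varrho_l>R}\varrho_l$. Expanding the matrix product, we obtain
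\[
|(A^k)_{ij}|e^{s\varrho_{ij}}\leq e^{4sRk^{1/p}}(\widetilde A^k)_{ij}\leq C_s(K_0+2)^k.
\]
Hence $|A^kB|_s\leq C'_s(K_0+2)^k$ for all $s$, with a base that does not depend on $s$. Choose $\epsilon\in(0,1)$ with $\theta_1=\theta^{1-\epsilon}(K_0+2)^\epsilon<1$. Then $|A^kB|_s\leq|A^kB|_0^{1-\epsilon}|A^kB|_{s/\epsilon}^\epsilon\leq C_s''\theta_1^k$.
\end{proof}

\section{Frames of wave packets}\label{packets}

Fix a quantisation $\Omega_X$ of each $\kappa_X$.

\begin{definition}
A \emph{family of wave packets} for $q$, with centres $X_i$, is a family $\phi_i=\Omega_{X_i}f_i$, where $(X_i)$ is $q$-sparse and $(f_i)$ is bounded in $\SSS(\RR^n)$.
\end{definition}

By \eqref{growth}, this notion does not depend on the choice of $S_X$. For the Euclidean metric it includes all Gabor systems with a Schwartz window.

\begin{lemma}\label{basic}
Let $M$ be $q$-admissible.
\begin{itemize}
\item[$(i)$] For every $s$ there are $C,m$ with $|(\Omega_Xf,\Omega_Yf')|\leq C\|f\|_m\|f'\|_me^{-s\varrho(X,Y)}$.
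\item[$(ii)$] If $(\phi_i)$ is a family of wave packets and $(c_{ij})\in\mathcal A$, then $(\sum_jc_{ij}\phi_j)_i$ is a family of wave packets with the same centres.
\item[$(iii)$] If $(\phi_i)$ and $(\phi_i')$ are families of wave packets with the same centres, then $\sum_iM(X_i)\WW(\phi_i,\phi_i')\in S(M,q)$.
\item[$(iv)$] If $a\in S(M,q)$, then for every $s$ there are $C,m$ with
\[
|(a^w\Omega_Xf,\Omega_Yf')|\leq C\|f\|_m\|f'\|_mM(X)e^{-s\varrho(X,Y)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $|(\Omega_Xf,\Omega_Yf')|^2=\int\WW f(\kappa_X^{-1}Z)\WW f'(\kappa_Y^{-1}Z)dZ$. The triangle inequality and \eqref{dcomp} give $e^{\varrho(X,Y)}\leq C(\langle\kappa_X^{-1}Z\rangle\langle\kappa_Y^{-1}Z\rangle)^{2N}$, and $(i)$ follows.

By \eqref{dcomp}, the linear and constant parts of $\kappa_X^{-1}\kappa_Y$ have norm at most $e^{\varrho(X,Y)}$. So \eqref{growth} gives
\begin{equation}\label{move}
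\|\Omega_X^*\Omega_Yf\|_m\leq C_me^{m\varrho(X,Y)}\|f\|_m.
\end{equation}
Together with \eqref{sum}, this proves $(ii)$.

In $(iii)$, the $i$-th term is $M(X_i)F_i\circ\kappa_{X_i}^{-1}$ with $(F_i)$ bounded in $\SSS(W)$. Its derivative at $Z$ along $T_1,\dots,T_k$ is at most $C_{k,s}M(X_i)\prod_lq_{X_i}(T_l)^{1/2}e^{-s\varrho(X_i,Z)}$ for every $s$. Replacing $X_i$ by $Z$ in $M$ and $q$ costs a fixed power of $e^{\varrho(X_i,Z)}$, and \eqref{sum} applies.

For $(iv)$, take $\chi,\gamma,\Lambda$ as in \eqref{gabor} and a partition of unity $(\theta_Z)_{Z\in\Gamma}$ for $q$. The symbols $M(Z)^{-1}(a\theta_Z)\circ\kappa_Z$ are bounded in $\DD(W)$. Hence the kernels of their operators are bounded in $\SSS$, and the matrix entries between $\pi(\lambda)\gamma$ and $\pi(\mu)\gamma$ are $O(\langle\lambda\rangle^{-k}\langle\mu\rangle^{-k})$ for all $k$. Expanding $\Omega_Z^*u$ and $\Omega_Z^*v$ by \eqref{gabor}, we get, for $u,v\in\SSS(\RR^n)$,
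\begin{equation}\label{local}
|(a^wu,v)|\leq C_k\sum_{Z\in\Gamma}M(Z)\sum_{\lambda,\mu\in\Lambda}\frac{|(u,\Omega_Z\pi(\lambda)\chi)|\,|(v,\Omega_Z\pi(\mu)\chi)|}{\langle\lambda\rangle^k\langle\mu\rangle^k}.
\end{equation}
Take $u=\Omega_Xf$ and $v=\Omega_Yf'$. Use $(i)$ and $\|\pi(\lambda)\chi\|_m\leq C\langle\lambda\rangle^m$, with $k>m+2n$. What remains is $\sum_ZM(Z)e^{-s\varrho(X,Z)-s\varrho(Z,Y)}$ with $s$ arbitrary, and \eqref{sum} finishes the proof.
\end{proof}

By $(i)$, \eqref{sum} and Schur's test for the Gram matrix, a family of wave packets is a Bessel sequence. Its bound is at most $C\sup_i\|f_i\|_m^2$, where $C$ and $m$ depend only on $q$ and the centres.

\begin{proposition}\label{exist}
Let $0\neq\chi\in\SSS(\RR^n)$, and let $\Lambda$ and $\Gamma$ be as in the preceding proof. For $R$ large, the wave packets $\Omega_Z\pi(\lambda)\chi$, $Z\in\Gamma$, $\lambda\in\Lambda$, $|\lambda|\leq R$, form a frame for $L^2(\RR^n)$.
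\end{proposition}

\begin{proof}
For $u\in\SSS(\RR^n)$ put $e_\lambda=\sum_Z|(u,\Omega_Z\pi(\lambda)\chi)|^2$. The Bessel bound gives $e_\lambda\leq C\langle\lambda\rangle^{2m}\|u\|^2$. By \eqref{local} with $a=M=1$ and the Cauchy-Schwarz inequality, $\|u\|^2\leq C\sum_\lambda\langle\lambda\rangle^{-k}e_\lambda$ for $k=2m+2n+1$. For large $R$, the terms with $|\lambda|>R$ contribute at most $\|u\|^2/2$.
\end{proof}

\begin{theorem}\label{frames}
Let $(\phi_i)$ be a family of wave packets for $q$, with centres $X_i$, which is a frame for $L^2(\RR^n)$. Then the canonical dual frame $(\widetilde\phi_i)$ is a family of wave packets with the same centres. If $M$ is $q$-admissible, then $a\in\SSS'(W)$ belongs to $S(M,q)$ if and only if, for every $N$,
\begin{equation}\label{ad}
|(a^w\phi_i,\phi_j)|\leq C_NM(X_i)(1+q_{X_i}(X_i-X_j))^{-N}\quad\text{for all }i,j.
\end{equation}
\end{theorem}

\begin{proof}
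Let $Vu=((u,\phi_i))_i$, $F=V^*V$ and $G=VV^*$. After scaling, $c\leq F\leq1$ with $0<c<1$. By Lemma \ref{basic} $(i)$, $G\in\mathcal A$. The operator $(1-G)^kG=V(1-F)^kV^*$ has norm at most $(1-c)^k$. Lemma \ref{powers} therefore gives
\[
VF^{-2}V^*=\sum_{k\geq0}(k+1)(1-G)^kG\in\mathcal A.
\]
Since $\widetilde\phi_i=F^{-1}\phi_i=\sum_j(F^{-2}\phi_i,\phi_j)\phi_j$, the first claim follows from Lemma \ref{basic} $(ii)$.

Necessity of \eqref{ad} is Lemma \ref{basic} $(iv)$. Assume \eqref{ad}. For $u\in\SSS(\RR^n)$, the series $u=\sum_i(u,\widetilde\phi_i)\phi_i$ converges in $\SSS(\RR^n)$, by Lemma \ref{basic} $(i)$ and \eqref{move} with $X=0$. Consequently $a^w\phi_i=\sum_j(a^w\phi_i,\phi_j)\widetilde\phi_j$ in $\SSS'(\RR^n)$. By \eqref{dcomp} and Lemma \ref{basic} $(ii)$, this equals $M(X_i)\phi_i'$ for a family of wave packets $(\phi'_i)$. Thus $a^wu=\sum_iM(X_i)(u,\widetilde\phi_i)\phi_i'$. This means that $a=\sum_iM(X_i)\WW(\phi_i',\widetilde\phi_i)$, which lies in $S(M,q)$.
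\end{proof}

\section{Almost diagonalisation}\label{diag}

\subsection{Characterisation of $S(M,g)$}

From now on $g$ is an arbitrary H\"ormander metric, and $q$, $S_X$, $h_i$ are as in Section \ref{prelim}. With $H=H_X=\operatorname{diag}(h_1,\dots,h_n)$, define the affine symplectic maps
\[
\kappa^1_X(x,\xi)=X+S_X(H^{-1/2}x,H^{1/2}\xi),\qquad\kappa^2_X(x,\xi)=X+S_X(-H^{1/2}\xi,H^{-1/2}x).
\]
Under the linear part of either map, the forms $g_X$, $q_X$ and $g_X^\sigma$ pull back to
\begin{equation}\label{pull}
|x|^2+|H\xi|^2,\qquad|H^{-1/2}x|^2+|H^{1/2}\xi|^2,\qquad|H^{-1}x|^2+|\xi|^2,
\end{equation}
respectively. Put
\[
B_X(r)=\{(x,\xi)\,|\,|x|_\infty\leq r,\ |H\xi|_\infty\leq r\},\qquad\eps=\frac{r_0}{10\sqrt{2n}},
\]
so that $\kappa^j_X(B_X(10\eps))\subseteq U_{X,r_0}$. Fix a $g$-sparse set $\Gamma$ such that the balls $U_{X,\eps/2}$, $X\in\Gamma$, cover $W$. Given a window $\chi$ and quantisations $\Omega_X^j$ of $\kappa_X^j$, write
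\[
\phi^j_{X,Y}=\Omega^j_X\pi(Y)\chi.
\]
Up to a phase, this is the time-frequency shift by $\kappa_X^jY$ of a metaplectic image of $\chi$.

\begin{theorem}\label{main}
Let $0\neq\chi\in\DD([-\eps,\eps]^n)$. There are finite sets $F^j_X\subseteq W$, $X\in\Gamma$, $j=1,2$, with the following two properties.

The vectors $\phi^j_{X,Y}$, $X\in\Gamma$, $j=1,2$, $Y\in F^j_X$, form a Bessel sequence in $L^2(\RR^n)$.

For every frame $(\phi_i)$ of wave packets for $q$, every $g$-admissible weight $M$ and every $a\in\SSS'(W)$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $a\in S(M,g)$;
\item[$(ii)$] for every $N$ there is $C_N$ such that, for all $X,Y,Y'\in W$ and $j=1,2$,
\begin{equation}\label{est}
|(a^w\phi^j_{X,Y},\phi^j_{X,Y'})|\leq C_NM(X)\langle Y-Y'\rangle^{-N}\quad\text{if }\tfrac12(Y+Y')\in B_X(3\eps);
\end{equation}
\item[$(iii)$] for every $N$ there is $C_N$ such that \eqref{ad} holds, and \eqref{est} holds for $X\in\Gamma$, $j=1,2$ and $Y,Y'\in F_X^j$.
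\end{itemize}
If $g$ is symplectic, the sets $F^j_X$ can be taken empty.
\end{theorem}

Choose $(\phi_i)$ by Proposition \ref{exist}, with the same $\chi$, and adjoin the Bessel sequence. The result is the frame announced in the introduction, and $(iii)$ is a condition on the matrix of $a^w$ in this frame.

The proof uses the following lemma, which is shown in Appendix \ref{appA}.

\begin{lemma}\label{select}
Let $A,E,L$ be positive integers, $K=A+1$ and $L\geq\max\{E^{3K},3(K+1)^2\}$. Let $\sim$ be a symmetric reflexive relation on a countable set, each element of which is related to at most $E$ elements. For each element $\nu$ and each $c\in\ZZ/L\ZZ$, let $T_{\nu,c}\geq0$ be an operator on a fixed Hilbert space. Assume that the operators $T_\nu=\sum_cT_{\nu,c}$ satisfy
\[
T_\nu\leq1,\qquad\operatorname{rank}T_\nu\leq L^A,\qquad\sum_{\nu'\not\sim\nu}\|T_\nu^{1/2}T_{\nu'}^{1/2}\|\leq E^{-K}.
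\]
Then there are classes $c(\nu)$ with $\sum_\nu T_{\nu,c(\nu)}\leq C_A$, where $C_A$ depends only on $A$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
All constants below are independent of $X$ and $j$. Put $b=M(X)^{-1}a\circ\kappa^j_X$ and
\[
\MM(P,D)=\langle b(P+\cdot),e^{2\pi\ii[D,\cdot]}\WW\chi\rangle.
\]
By \eqref{entry}, the left side of \eqref{est} is $M(X)|\MM(\frac12(Y+Y'),Y-Y')|$. Note that $\WW\chi(t,\tau)$ vanishes for $|t|_\infty>\eps$.

\smallskip
\noindent\underline{Step 1: $(i)$ implies $(ii)$ and $(iii)$.} By \eqref{pull},
\begin{equation}\label{om}
\omega_X\big(\kappa^j_X(Z+(x,\xi))\big)\leq1+|H^{-1}x|+|\xi|,\qquad Z\in B_X(10\eps).
\end{equation}
Let $P\in B_X(8\eps)$ and $T=(t,\tau)$ with $|t|_\infty\leq2\eps$. Then $\omega_X(\kappa_X^j(P+T))\leq1+|\tau|$. With $h=(h_1,\dots,h_n)$ and exponents $s$ depending on $\alpha,\beta$, Lemma \ref{metric} $(i)$ and \eqref{pull} give
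\begin{align}
|\partial_x^\alpha\partial_\xi^\beta b(P+T)|&\leq C_{\alpha\beta}\langle T\rangle^{s}&&\text{if }a\in S(M,g),\label{bg}\\
|\partial_x^\alpha\partial_\xi^\beta b(P+T)|&\leq C_{\alpha\beta}h^{(\beta-\alpha)/2}\langle T\rangle^{s}&&\text{if }a\in S(M,q).\label{bq}
\end{align}
If $(i)$ holds, \eqref{bg} and integration by parts in $\MM$ yield $(ii)$. Since $S(M,g)\subseteq S(M,q)$, Theorem \ref{frames} then yields $(iii)$, whatever the sets $F^j_X$ are.

\smallskip
\noindent\underline{Step 2: $(ii)$ implies $(i)$.} We use only the bounds
\begin{equation}\label{goal}
|\MM(P,D)|\leq C_N\langle D\rangle^{-N},\qquad X\in\Gamma,\ j=1,2,\ P\in B_X(2\eps),\ D\in W.
\end{equation}
By Fourier inversion, the distributions $b(P+\cdot)\WW\chi$ are smooth, with uniform bounds on each derivative. The function $\WW\chi$ is not zero and is entire in $\tau$, so $\WW\chi(T_0)\neq0$ for some $T_0\in[-\eps,\eps]^{2n}$. Given $T\in B_X(\eps)$, take $P=T-T_0$ and divide by $\WW\chi$ near $T_0$. It follows that $b$ is smooth near $B_X(\eps)$, with uniform bounds on $B_X(\eps)$ for each derivative.

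Let $\widetilde a(u,v)=M(X)^{-1}a(X+S_X(H^{-1/2}u,H^{-1/2}v))$; in these coordinates $g_X$ is Euclidean. Then $b(x,\xi)$ equals $\widetilde a(x,H\xi)$ for $j=1$, and $\widetilde a(-H\xi,x)$ for $j=2$. So the pure derivatives $\partial_u^\alpha\widetilde a$ and $\partial_v^\alpha\widetilde a$ are uniformly bounded on $[-\eps,\eps]^{2n}$. After multiplication by a fixed cut-off, the Fourier transform of $\widetilde a$ decays rapidly in each group of variables, and hence jointly. All derivatives of $\widetilde a$ are therefore uniformly bounded on the ball of radius $\eps/2$. By slow variation and the choice of $\Gamma$, $a\in S(M,g)$.

\smallskip
\noindent\underline{Step 3: the form of the sets $F^j_X$.} The positive integers $\vartheta$ and $l_0$ will be fixed in Step 5. For $l\geq l_0$ put
\[
R_l=2^{2^l},\qquad L_l=R_l^\vartheta,\qquad\Gamma_l=\{X\in\Gamma\,|\,L_l^8\leq1/h_1(X)<L_l^{16}\}.
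\]
The remaining points of $\Gamma$ have $1/h_1<L_{l_0}^8$, and for them we take $F_X^j=\emptyset$. This covers all points when $g$ is symplectic. For $X\in\Gamma_l$ write $R=R_X=R_l$ and $L=L_l$, and let
\[
\widetilde B_X=\{(y,\eta)\,|\,|y_i|\leq6\eps+Rh_i,\ |\eta_i|\leq6\eps/h_i+R\ \text{ for all }i\}.
\]
Each point of $R^{-1}\ZZ^{2n}$ is uniquely $o+\lambda$ with $o\in R^{-1}\ZZ^{2n}\cap[0,1)^{2n}$ and $\lambda\in\ZZ^{2n}$. For every $\nu=(X,j,o)$ we shall choose residue classes $c(\nu)$ modulo $L$ and $c'(\nu)$ modulo $L+1$. We then set
\[
F_X^j=\{o+\lambda\in\widetilde B_X\,|\,\lambda_{n+1}\in c(X,j,o)\cup c'(X,j,o)\}.
\]
Let $e$ be the unit vector in the direction of $\xi_1$. The Chinese remainder theorem gives the following property, for any choice of the classes.
\begin{itemize}
\item[$(*)$] If $Y,Y'\in R^{-1}\ZZ^{2n}$, then for all $k$ in some residue class modulo $L(L+1)$, each of $Y+ke$ and $Y'+ke$ belongs to $F_X^j$ as soon as it belongs to $\widetilde B_X$.
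\end{itemize}

\smallskip
\noindent\underline{Step 4: $(iii)$ implies $(i)$.} Theorem \ref{frames} gives $a\in S(M,q)$, so \eqref{bq} is available. We prove \eqref{goal}. Let $P\in B_X(2\eps)$. Integration by parts gives $|\MM(P,D)|\leq C_Nh_1^{-N}\langle D\rangle^{-2N}$. This suffices if $X$ lies in no $\Gamma_l$, and also if $\langle D\rangle\geq1/h_1$. In the remaining case $\langle D\rangle\leq R^{16\vartheta}$. It is therefore enough to show that, for every $m\geq1$,
\begin{equation}\label{claim}
|\MM(P,D)|\leq C_m(\langle D\rangle^{-m}+R^{-m}).
\end{equation}
Since $\MM$ is bounded, we may assume that $R$ is large in terms of $m$. Write $D=(z,\zeta)$, so that $[D,T]=\zeta\cdot t-\tau\cdot z$.

\emph{Case 1: $|\zeta_i|>6\eps/h_i+R$ for some $i$.} Then $|\zeta_i|\geq c(R/h_i)^{1/2}$. Integrating by parts $2m$ times in $t_i$ gives $|\MM|\leq C(h_i^{1/2}|\zeta_i|)^{-2m}\leq CR^{-m}$.

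\emph{Case 2: $|z_i|>6\eps+Rh_i$ for some $i$.} We have
\begin{gather*}
e^{-2\pi\ii\tau\cdot z}\WW\chi(t,\tau)=z_i^{-2m}\partial_{\tau_i}^{2m}\big(e^{-2\pi\ii\tau\cdot z}V(t,\tau)\big),\\
V(t,\tau)=\int e^{-2\pi\ii\tau\cdot s}\big(2\pi\ii(1+s_i/z_i)\big)^{-2m}\chi(t+s/2)\overline{\chi(t-s/2)}\,ds.
\end{gather*}
On the support of the integrand, $|s_i|\leq2\eps\leq|z_i|/3$. So $V$ stays in a bounded subset of $\SSS(W)$, and it vanishes for $|t|_\infty>\eps$. Moving the derivatives onto $b$ gives $|\MM|\leq C(h_i^{1/2}/|z_i|)^{2m}\leq CR^{-m}$, because $|z_i|\geq c(Rh_i)^{1/2}$.

\emph{Case 3: $D\in\widetilde B_X$.} We interpolate twice, using the following fact. If $Q$ is a cube of side $mr$ and $\mathcal G$ is a translate of the cubic lattice of mesh $r$, then
\begin{equation}\label{interp}
\sup_Q|f|\leq C_m\Big(\max_{Q\cap\mathcal G}|f|+r^m\max_{|\alpha|=m}\sup_Q|\partial^\alpha f|\Big).
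\end{equation}
Indeed, $Q\cap\mathcal G$ contains a product grid with $m$ points on each side, and one applies Lagrange's formula to the Taylor polynomial of degree $m-1$.

Let $Y=P+D/2$ and $Y'=P-D/2$. We shall move these points by vectors in $[0,m/R]^{2n}$, and then by $ke$ with $0\leq k\leq mL(L+1)$. Since $h_1\leq L^{-8}$, both displacements lie in $B_X(\eps/2)$ for large $R$. The moved points therefore stay in $\widetilde B_X$, and their midpoint stays in $B_X(3\eps)$.

Let $Y_1,Y_1'\in R^{-1}\ZZ^{2n}$ be obtained by displacements of the first kind. Denote their midpoint by $P_1$ and their difference by $D_1$; then $\langle D_1\rangle$ is comparable to $\langle D\rangle$. By \eqref{bq}, the $m$-th derivative of $k\mapsto\MM(P_1+ke,D_1)$ is $O(h_1^{m/2})=O(L^{-4m})$. By $(*)$ and $(iii)$, this function is $O(\langle D\rangle^{-m})$ on a progression of step $L(L+1)$ in $[0,mL(L+1)]$. Hence \eqref{interp} gives
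\[
|\MM(P_1,D_1)|\leq C(\langle D\rangle^{-m}+L^{-2m}).
\]
Next consider
\[
f(Z,Z')=(b^w\pi(Y)\pi(Z)\chi,\pi(Y')\pi(Z')\chi),\qquad(Z,Z')\in[0,m/R]^{4n}.
\]
Its derivatives of order $m$ have the form $(b^w\pi(Y)\chi_1,\pi(Y')\chi_2)$, with $\chi_1,\chi_2$ in a bounded subset of $\DD([-2\eps,2\eps]^n)$. They are uniformly bounded, by \eqref{entry} and \eqref{bq} with $\alpha=\beta=0$. We have just estimated $|f|$ on a grid of mesh $1/R$. Now \eqref{interp} gives \eqref{claim}, since $|f(0,0)|=|\MM(P,D)|$.

\smallskip
\noindent\underline{Step 5: the Bessel property.} Let $N$ be the exponent in Lemma \ref{metric} for $M=1$. Set
\[
A=18n,\qquad K=A+1,\qquad\vartheta=3K(2n+4N+1).
\]
We take $l_0$ large enough for the finitely many requirements below. For $X\in\Gamma_l$, the \emph{candidates} attached to $\nu=(X,j,o)$ are the vectors $\phi^j_{X,Y}$ with $Y\in\widetilde B_X\cap(o+\ZZ^{2n})$. There are at most $(CR)^n(CL^{16})^n\leq L^A$ of them.

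For such a vector $\phi$ we have $\WW\phi(Z)=\WW\chi(T)$ with $T=(\kappa_X^j)^{-1}Z-Y$. Where this is non-zero, \eqref{om} gives $\omega_X(Z)\leq CR_X\langle T\rangle$. By Moyal's identity, candidates $\phi,\phi'$ attached to $X,X'$ satisfy
\[
|(\phi,\phi')|\leq C_k\big(R_XR_{X'}/\Delta(X,X')\big)^k,\qquad k\in\NN.
\]
Call two points, and the indices and candidates attached to them, \emph{near} if $\Delta(X,X')\leq(R_XR_{X'})^2$, and \emph{far} otherwise. For far candidates the last bound is $O(\Delta(X,X')^{-k})$ for all $k$. In that case $R_X$ and the number of candidates attached to $X'$ are bounded by fixed powers of $\Delta(X,X')$. Lemma \ref{metric} $(iii)$ therefore gives
\begin{equation}\label{far}
\sum_{\phi'\text{ far from }\phi}|(\phi,\phi')|\leq C_kR_X^{-k},\qquad k\in\NN,
\end{equation}
with constants independent of $l_0$.

Fix $l$ and consider the indices $\nu$ with $X\in\Gamma_l$. Each is near at most $2R^{2n}\cdot CR^{4N}\leq E:=R^{2n+4N+1}$ of them, and $E^{3K}=L$. Let $B$ be a Bessel bound of $(\pi(\lambda)\chi)_{\lambda\in\ZZ^{2n}}$. For $c\in\ZZ/L\ZZ$ let
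\[
T_{\nu,c}=B^{-1}\sum(\cdot,\phi)\phi,
\]
summed over the candidates attached to $\nu$ with $\lambda_{n+1}\in c$. Then $T_\nu\leq1$ and $\operatorname{rank}T_\nu\leq L^A$. The norm $\|T_\nu^{1/2}T_{\nu'}^{1/2}\|$ is $B^{-1}$ times the norm of the corresponding block of the Gram matrix. By \eqref{far}, the sum of these norms over far $\nu'$ is at most $C_kL^AR^{-k}$ for every $k$, and so at most $E^{-K}$. Lemma \ref{select} provides the classes $c(\nu)$. The same argument with modulus $L+1$ provides $c'(\nu)$. The vectors selected at level $l$ then have a Bessel bound independent of $l$.

Finally, let $X\in\Gamma_l$ and $X'\in\Gamma_{l'}$ with $l'\geq l+2$. Then $h_1(X)/h_1(X')\geq L_{l'}^8/L_l^{16}\geq R_{l'}^{4\vartheta}$. If the points were near, Lemma \ref{metric} $(i)$ would bound this ratio by $CR_{l'}^{4N}$, which is impossible for large $l_0$. So the Gram matrix of the selected vectors of even level is a bounded block diagonal matrix plus a matrix with only far entries. The latter is bounded by \eqref{far} and Schur's test. The same holds for the odd levels, and the proof is complete.
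\end{proof}

\subsection{Examples and consequences}

For $g=\langle\xi\rangle^{2\delta}|dx|^2+\langle\xi\rangle^{-2\rho}|d\xi|^2$ we have $h_i=\langle\xi\rangle^{\delta-\rho}$. With the diagonal choice of $S_X$, the linear parts of $\kappa^1_X$ and $\kappa_X^2$ are
\[
(u,v)\mapsto(\langle\xi\rangle^{-\delta}u,\langle\xi\rangle^\delta v),\qquad(u,v)\mapsto(-\langle\xi\rangle^{-\rho}v,\langle\xi\rangle^\rho u).
\]
Condition $(ii)$ then becomes \eqref{show}. For the Euclidean metric and a Gabor frame $(\phi_i)$, condition $(iii)$ is the discrete condition of \cite{GR}.

\begin{remark}
Both values of $j$ are needed. Take $\rho=1$ and $\delta=0$. By the argument of Step 1, every symbol in $S^0_{0,0}$ satisfies \eqref{show} with $m=0$ for $j=1$, and every symbol in $S^0_{1,1}$ satisfies it for $j=2$. The support condition on $\chi$ cannot be dropped either. Let $\chi$ be a Gaussian, and let $a=a(\xi)$ be a non-zero, non-negative test function. Then $a\in S^m_{1,0}$ for all $m$. However, for $j=2$ and $(y,\eta)=(y',\eta')=(0,\xi)$, the left side of \eqref{show} is comparable to $\langle\xi\rangle^{-n}$.
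\end{remark}

\begin{theorem}\label{spectral}
Let $g$ be any H\"ormander metric and $a\in S(1,g)$. If $a^w$ is invertible on $L^2(\RR^n)$, then $(a^w)^{-1}=b^w$ with $b\in S(1,g)$.
\end{theorem}

\begin{proof}
Put $A=a^w$. Let $(\phi_i)$ be a frame of wave packets for $q$, with frame operator $F$ and canonical dual $(\widetilde\phi_i)$. Since $a\in S(1,q)$, Theorem \ref{frames} and Lemma \ref{basic} $(ii)$ show that the vectors $A\phi_i=\sum_j(A\phi_i,\phi_j)\widetilde\phi_j$ form a family of wave packets. They also form a frame, with frame operator $AFA^*$ and canonical dual $\psi_i=(A^*)^{-1}\widetilde\phi_i$. By Theorem \ref{frames} again, $(\psi_i)$ is a family of wave packets. Now
\[
A^{-1}u=\sum_i(A^{-1}u,\widetilde\phi_i)\phi_i=\sum_i(u,\psi_i)\phi_i,
\]
so $A^{-1}$ has the symbol $b=\sum_i\WW(\phi_i,\psi_i)\in S(1,q)$.

It remains to pass from $q$ to $g$, which we do by the usual commutator argument. Differentiating a symbol along $T$ amounts to commuting its operator with the quantisation of a linear form. Hence $\partial_T$ is a derivation for $\#$, and $\partial_Tb=-b\#\partial_Ta\#b$. By induction, $\partial_{T_1}\cdots\partial_{T_k}b$ is a sum of boundedly many terms
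\[
\pm\, b\#\partial_{J_1}a\#b\#\cdots\#\partial_{J_r}a\#b,
\]
where $J_1,\dots,J_r$ partition $\{1,\dots,k\}$ and $\partial_J=\prod_{l\in J}\partial_{T_l}$. For non-zero $T_l$ let $M_J(X)=\prod_{l\in J}g_X(T_l)^{1/2}$. By Lemma \ref{metric}, these weights are $q$-admissible with constants independent of the $T_l$. The symbols $\partial_Ja$ are uniformly bounded in $S(M_J,g)\subseteq S(M_J,q)$. The composition theorem for $q$ gives $|\partial_{T_1}\cdots\partial_{T_k}b(X)|\leq C_k\prod_lg_X(T_l)^{1/2}$.
\end{proof}

Recall that $g$ is \emph{geodesically temperate} if $(g_X/g_Y)^{\pm1}\leq C(1+d_\sigma(X,Y))^N$, where $d_\sigma$ is the geodesic distance of $g^\sigma$. Some authors use the distance of $q$ instead; for symplectic metrics the two agree. The following is proved in Appendix \ref{appB}.

\begin{proposition}\label{example}
There is a symplectic H\"ormander metric on $\RR^{74}$ which is not geodesically temperate.
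\end{proposition}

\appendix

\section{Proof of Lemma \ref{select}}\label{appA}

By compactness of the product of copies of $\ZZ/L\ZZ$, we may assume that the index set is finite. Order it linearly. Choose the classes $c(\nu)$ independently and uniformly, and put $P_\nu=T_{\nu,c(\nu)}$. Then $\mathbb EP_\nu^2\leq\mathbb EP_\nu\leq L^{-1}$ and $\mathbb E\operatorname{tr}P_\nu\leq L^{A-1}$. To each \emph{path} $\nu_0<\dots<\nu_K$ associate
\[
\Pi=P_{\nu_0}^{1/2}P_{\nu_1}\cdots P_{\nu_{K-1}}P_{\nu_K}^{1/2}.
\]
Taking the expectations in $\Pi\Pi^*$ from the middle outwards, we get
\[
\mathbb E\|\Pi\|^2\leq\mathbb E\operatorname{tr}\Pi\Pi^*\leq L^{-K}L^{A-1}=L^{-2}.
\]
So the event $\|\Pi\|>E^{-K}$ has probability at most $E^{2K}L^{-2}$.

Call a path \emph{short} if $\nu_{l-1}\sim\nu_l$ for all $l$. A short path meets at most $(K+1)^2E^K$ short paths, itself included, and its event is independent of the family of events of all the other short paths. The product of these two bounds is at most $1/3$. By the Lov\'asz local lemma \cite[Corollary 5.1.2]{AS}, we can fix the classes so that $\|\Pi\|\leq E^{-K}$ for every short path.

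Let $G=(P_\nu^{1/2}P_{\nu'}^{1/2})_{\nu,\nu'}$. This operator matrix is non-negative and has the same norm as $\sum_\nu P_\nu$. Let $J$ be its strictly upper triangular part. The entries of $J^K$ are the sums of $\Pi$ over the paths with given ends. Short paths contribute at most $1$ to the sum of the norms in any row or column. For the other paths we use $\|P_\nu^{1/2}P_{\nu'}^{1/2}\|\leq\|T_\nu^{1/2}T_{\nu'}^{1/2}\|\leq1$ and the hypothesis. They contribute at most $KE^{-K}(E+1)^{K-1}\leq K2^K$. By Schur's test, $\|J^K\|\leq1+K2^K$.

The diagonal of $G$ is at most $1$, so $J+J^*\geq-1$. Hence $\|(1+tJ)^{-1}\|\leq2$ for $0\leq t\leq1$. The polynomial
\[
\sum_{k=0}^{K-1}(-tJ)^k=(1+tJ)^{-1}\big(1-(-tJ)^K\big)
\]
is thus bounded on $[0,1]$ by a constant depending only on $K$. By Lagrange interpolation, the same is true of its coefficients, and in particular of $J$. Since $\|G\|\leq1+2\|J\|$, the lemma follows. \qed

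\section{Proof of Proposition \ref{example}}\label{appB}

We first construct a chain of ellipsoids in $\RR^{37}$ whose shapes change faster than any power of the number of steps. We then extend it to a metric.

\smallskip
\noindent\underline{Step 1: the chain.} Let $f(t)=\dist(t,\ZZ)$. For each of the $36$ pairs $\iota=(i,\varphi)$ with $0\leq i\leq11$ and $\varphi\in\{0,\frac14,\frac12\}$, define the lacunary series
\[
u_\iota(t)=\sum_{j\geq0,\ j\equiv i\ (\mathrm{mod}\ 12)}2^{j/2}\big(f(2^{-j}t+\varphi)-f(\varphi)\big).
\]
On an interval of length $r$, the $j$-th term varies by at most $2^{j/2}\min\{\frac12,2^{-j}r\}$. Hence $|u_\iota(k)-u_\iota(l)|\leq C|k-l|^{1/2}$. We claim that for integers $k,l\geq0$ with $l-k\geq4$ there are $\iota$ and an integer $t\in[k,l)$ such that
\begin{equation}\label{peak}
u_\iota(t)-\max\{u_\iota(k),u_\iota(l)\}\geq\sqrt{l-k}/32.
\end{equation}
Take $j\geq2$ with $2^j\leq l-k<2^{j+1}$, and $i\equiv j$ modulo $12$. The three sets $\{f(\cdot+\varphi)>3/8\}$ are disjoint. So for some $\varphi$, both $f(2^{-j}k+\varphi)$ and $f(2^{-j}l+\varphi)$ are at most $3/8$. Choose an integer $t\in[k,l)$ with $f(2^{-j}t+\varphi)=1/2$. The $j$-th term gains at least $2^{j/2}/8$ at $t$ over both ends. All other terms together vary by at most $2^{j/2}(\frac12+2)/63<2^{j/2}/16$. This proves \eqref{peak}.

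Write the points of $\RR^{37}$ as $z=(z_0,(z_\iota)_\iota)$. For integers $k\geq0$ put
\[
x_k=\Big(k,\Big(\sum_{t=0}^{k-1}e^{u_\iota(t)}\Big)_\iota\Big),\qquad\gamma_k(z)=z_0^2+\sum_\iota e^{-2u_\iota(k)}z_\iota^2,\qquad v_k(z)=1+\gamma_k(z-x_k).
\]
Then $\gamma_k(x_{k+1}-x_k)=37$ and $\sum_kv_k(z)^{-1}\leq C$. With $\iota,t$ as in \eqref{peak}, every $z$ satisfies
\[
e^{u_\iota(t)}\leq|x_{l,\iota}-x_{k,\iota}|\leq e^{u_\iota(k)}v_k(z)^{1/2}+e^{u_\iota(l)}v_l(z)^{1/2}.
\]
Thus $e^{\sqrt{l-k}/32}\leq2(v_k(z)v_l(z))^{1/2}$. Together with the H\"older bound for $u_\iota$, this gives $C,N$ such that
\begin{equation}\label{compat}
\gamma_l\leq C(v_k(z)v_l(z))^N\gamma_k\quad\text{for all }k,l,z.
\end{equation}

\smallskip
\noindent\underline{Step 2: the extension.} Let $v(z)=\min_lv_l(z)$, let $I(z)=\{l\,|\,v_l(z)\leq v(z)^2\}$, and define
\[
\widetilde\gamma_z=v(z)^{7N+2}\sum_lv_l(z)^{-4N-2}\gamma_l.
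\]
Fix $z$, write $v=v(z)$, and choose $k$ with $v_k(z)=v$. Then $k\in I(z)$ and $\widetilde\gamma_z\geq v^{3N}\gamma_k$. For $l\notin I(z)$, \eqref{compat} gives $v_l(z)^{-4N-2}\gamma_l\leq Cv_l(z)^{-1}v^{-4N-2}\gamma_k$. So the series converges, and restricting it to any set of indices containing $I(z)$ changes $\widetilde\gamma_z$ by a bounded factor. At $z=x_k$ we have $v=1$, and \eqref{compat} shows that $\widetilde\gamma_{x_k}$ is uniformly equivalent to $\gamma_k$.

Let $z'$ be another point and $Q=1+\widetilde\gamma_z(z-z')$. Then $\gamma_k(z-z')\leq Qv^{-3N}$. Peetre's inequality
\[
(v_l(z')/v_l(z))^{\pm1}\leq2(1+\gamma_l(z-z'))
\]
gives $v(z')\leq v_k(z')\leq4Qv$. Apply \eqref{compat} at $z$ if $l\in I(z)$, and at $z'$ if $l\in I(z')$. In both cases $\gamma_l\leq C(Qv)^{3N}\gamma_k$, so $\gamma_l(z-z')\leq CQ^{3N+1}$. Peetre's inequality now bounds $(v_l(z')/v_l(z))^{\pm1}$ by $CQ^{3N+1}$ for all $l\in I(z)\cup I(z')$. The same bound follows for $(v(z')/v(z))^{\pm1}$, since both minima are attained in this set. Comparing the two series over $I(z)\cup I(z')$ term by term, we obtain
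\[
(\widetilde\gamma_z/\widetilde\gamma_{z'})^{\pm1}\leq C(1+\widetilde\gamma_z(z-z'))^{N'}.
\]

\smallskip
\noindent\underline{Step 3: the metric.} Set $g_{(z,\zeta)}(t,\tau)=\widetilde\gamma_z(t)+\widetilde\gamma_z^*(\tau)$, where $\widetilde\gamma_z^*$ is the dual form. Then $g=g^\sigma$, and the last inequality gives both slow variation and temperance. It also shows that the segments from $(x_k,0)$ to $(x_{k+1},0)$ have bounded length. Hence $d_\sigma((x_0,0),(x_t,0))\leq Ct$. On the other hand, \eqref{peak} with $k=0$ gives, for each $l\geq4$, an integer $t<l$ such that
\[
\sup_{T\neq0}g_{(x_0,0)}(T)/g_{(x_t,0)}(T)\geq ce^{\sqrt l/16}.
\]
So $g$ is not geodesically temperate. \qed

\end{document}
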